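\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Catanese--Wajnryb theorem]
{A short proof of the Catanese--Wajnryb theorem on
simply connected algebraic surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese and Wajnryb showed that a simply connected smooth
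$4$-manifold can carry arbitrarily many deformation types of minimal
surfaces of general type. We give a short proof of both halves of
their result, for the same surfaces. The diffeomorphism is deduced
from the fact that the half twist on three strands is a product of
three elementary half twists. The deformation types are separated by
a parity argument, which needs no classification of quotients of
rational double points.
\end{abstract}

\maketitle

\section{Introduction}

Two compact complex surfaces which can be deformed into each other
are diffeomorphic. Friedman and Morgan \cite{f-m} speculated that for
algebraic surfaces the converse might hold. This was disproved by
Manetti \cite{man2}, by Kharlamov and Kulikov \cite{k-k} and by
Catanese \cite{cat3}, in each case with surfaces having nontrivial
fundamental group. The simply connected case was settled by Catanese
and Wajnryb.

\begin{teo}[\cite{c-w}]\label{main}
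For every positive integer $h$ there exist $h$ simply connected
minimal surfaces of general type which are all diffeomorphic, and no
two of which are deformation equivalent.
\end{teo}

Our purpose is to give a simpler proof, with the same examples. An
\emph{$(a,b,c)$-surface} is a smooth cover of $\PP^1\times\PP^1$ with
equations
\[
z^2=f(x,y),\qquad w^2=g(x,y),
\]
where $f$ and $g$ have bidegrees $(2a,2b)$ and $(2c,2b)$. For given
$(a,b,c)$ these surfaces form a connected family. The canonical
bundle is the pull back of $\hol(a+c-2,2b-2)$. For $a,b,c\geq3$ it is
ample, and the surface is simply connected
\cite[Proposition 2.7]{cat1}. As in \cite{c-w}, there are two things
to prove.

\medskip\noindent
{\bf Theorem \ref{nondef}.} {\em Let $a,b,c,k$ be positive even
integers with $c-k\geq4$, $a\geq2c+1$ and $b\geq c+2$. Then an
$(a,b,c)$-surface and an $(a+k,b,c-k)$-surface are not deformation
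equivalent.}

\medskip\noindent
{\bf Theorem \ref{diff}.} {\em Let $a,c\geq1$ and $b\geq2$. Then an
$(a+1,b,c)$-surface and an $(a,b,c+1)$-surface are orientedly
diffeomorphic.}

\medskip
Theorem \ref{main} follows: set $c=2h+2$, $a=2c+2$, $b=c+2$, and take
an $(a+2i,b,c-2i)$-surface for each $i=0,\dots,h-1$.

Theorem \ref{diff} is proved in \cite{c-w} for $a,c\geq2$. Theorem
\ref{nondef} is the statement in the arXiv version of \cite{c-w}.
Later accounts, such as \cite{c-l-w}, also assume that
$b\geq2a+2k-1$ or $a\geq b+2$; we shall not need this.

Let us say what is borrowed and what is new. From \cite{c-w} we take
the idea that the surfaces of Theorem \ref{diff} are fibre sums whose
glueings differ by a symmetry $\psi$ of the fibre. We also take from
there a configuration of circles on the fibre, and the use of half
turns of chains of these circles. The original proof, which is
followed in \cite{cat4} and \cite{c-l-w}, computes a braid monodromy
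factorization and applies Kas' classification of Lefschetz
fibrations. It then verifies a formula for $\psi$ by following curves
through a sequence of drawings. We need none of these three steps.
The circles are seen to be vanishing cycles by moving the real roots
of one polynomial. The fibre is a flat torus with four equal pieces
attached, and on this torus the required relation is the identity
$\Delta=\sigma_1\sigma_2\sigma_1$ for braids on three strands.

For Theorem \ref{nondef} one shows, following Catanese and Manetti,
that certain iterated double covers form an open and closed subset of
the moduli space. Our proof of openness is a shortened form of
theirs. For closedness, \cite{c-w} invokes Theorems 4.1 and 4.10 of
\cite{man1}, which rest on the study of quotients of rational double
points and of their smoothings begun in \cite{cat2}. The evenness
hypothesis comes from that work. We use it differently, in Lemma
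\ref{limit}: at a fixed point, an involution acts trivially on the
square of any linearized line bundle.

No result of \cite{c-w}, \cite{cat2} or \cite{man1} is used below.
Section 2 proves Theorem \ref{nondef} and is independent of the rest.
Section 3 reduces Theorem \ref{diff} to an extension problem for
$\psi$, section 4 finds the vanishing cycles, and section 5 solves
the extension problem. Section 6 contains some comments.

\section{Deformations of the $(a,b,c)$-surfaces.}

\begin{teo}\label{nondef}
Let $a,b,c,k$ be positive even integers with $c-k\geq4$, $a\geq2c+1$
and $b\geq c+2$. Then an $(a,b,c)$-surface and an
$(a+k,b,c-k)$-surface are not deformation equivalent.
\end{teo}

Both triples satisfy the following conditions, which we assume
throughout this section:
\[
a,b,c\ \text{ even},\qquad c\geq4,\qquad a>2c,\qquad b\geq c+2 .
\]
Surfaces are now allowed to have rational double points. Line bundles
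are written additively, and pull backs are not indicated. A
\emph{double cover with line bundle $L$} is a map $\pi:X\to Y$ given
by an equation $z^2=s$ with $s\in H^0(Y,2L)$. Thus
$\pi_*\hol_X=\hol_Y\oplus\hol_Y(-L)$ and $K_X=K_Y+L$.

Let $Q$ be a Hirzebruch surface $\FF_{2e}$, $e\geq0$. Its Picard
group has a basis $A,B$, unique up to order, with
\[
A^2=B^2=0,\qquad AB=1,\qquad K_Q=-2A-2B .
\]
If $e>0$, let $\Sigma$ be the section with $\Sigma^2=-2e$. One of
$A,B$ is then the class of the ruling and has degree $1$ on $\Sigma$,
while the other has degree $-e$ on $\Sigma$.

\begin{df}
An \emph{$(a,b,c)$-tower} is a pair of double covers of surfaces
$X\to Y\to Q$, for some $Q,A,B$ as above, with respective line
bundles $L_1=aA+bB$ and $L_2=cA+bB$.
\end{df}

Every $(a,b,c)$-surface is the top of such a tower. In general a
tower has equations
\[
z^2=f+w\phi,\qquad w^2=g,
\]
where $f,\phi,g$ are sections of $2L_1$, $2L_1-L_2$, $2L_2$ on $Q$,
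and
\[
K_Y=(c-2)A+(b-2)B,\qquad K_X=(a+c-2)A+(2b-2)B .
\]

\begin{lem}\label{bound}
In a tower, $B$ is the class of a ruling and $b\geq e(a-1)$.
Moreover $K_X$ and $K_Y$ are ample.
\end{lem}

\begin{proof}
We may assume $e>0$. If a line bundle has degree less than $-2e$ on
$\Sigma$, its sections vanish doubly along $\Sigma$. As $X$ and $Y$
are normal, this happens neither to $g$, nor to both $f$ and $\phi$.
If $A$ were the ruling, $g$ would have degree $2c-2be<-2e$ on
$\Sigma$. So $B$ is the ruling. If $b<e(a-1)$, the degrees $2b-2ae$
of $f$ and $b-(2a-c)e$ of $\phi$ would both be less than $-2e$.
Finally, $iA+jB$ is ample when $i>0$ and $j>ei$, and this now holds
for $K_X$ and $K_Y$.
\end{proof}

The tops $X$ of the $(a,b,c)$-towers therefore form a subset
$\NN_{a,b,c}$ of the moduli space of canonical models of surfaces of
general type \cite{gie}. Recall that deformation equivalent surfaces
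lie in the same connected component of this space.

\subsection*{Step I. Openness}

\begin{prop}\label{open}
If $b\notin\{a,2a-2\}$, then $\NN_{a,b,c}$ is open.
\end{prop}

\begin{proof}
Fix a tower. For $i\geq0$, the direct image of $iA+jB$ under the
ruling is a sum of line bundles of degrees at least $j-ei$. So
$H^1(Q,iA+jB)=0$ if $j-ei\geq-1$. The tangent sheaf $\Theta_Q$ is an
extension of $2B$ by $2A$, and Serre duality gives
\begin{equation}\label{van}
H^1(Q,-L)=H^1(Q,\Theta_Q(-L))=0
\end{equation}
for $L=iA+jB$ with $i\geq4$ and $j\geq e(i-2)+3$.

The last inequality holds for $L_1$. This is clear for $e=0$, and
follows from Lemma \ref{bound} for $e\geq3$. For $e=1$ and $e=2$,
that lemma, evenness and the hypothesis give $b\geq a+2$ and
$b\geq2a$ respectively. Since $c\leq a-2$, the inequality then holds
for $L_2$ and $L_1+L_2$ as well.

A double cover of surfaces $\pi:V\to W$ with line bundle $L$ gives an
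exact sequence $0\to\pi^*\Omega_W\to\Omega_V\to\hol_R(-L)\to0$. Here
$R$ is the ramification divisor, which we identify with the branch
divisor. For any line bundle $M$ on $W$ we get the exact sequence
\begin{multline}\label{seq}
H^0(R,2L-M)\to\Ext^1(\Omega_V,-M)\\
\to\Ext^1(\Omega_W,-M)\oplus\Ext^1(\Omega_W,-M-L).
\end{multline}
The covering involution acts trivially on the first term and on the
first summand. Taking $M=0$, we see that it acts trivially on
$\Ext^1(\Omega_V,\hol_V)$ provided that $\Ext^1(\Omega_W,-L)=0$.

This condition holds for $Y\to Q$ by \eqref{van}. To check it for
$X\to Y$, apply \eqref{seq} to $Y\to Q$ with $M=L_1$. The last term
vanishes by \eqref{van}. The first lies between $H^0(Q,2L_2-L_1)$,
which vanishes because $(2L_2-L_1)B=2c-a<0$, and $H^1(Q,-L_1)=0$.

So the involutions of $X$ and of $Y$ act trivially on the tangent
spaces to the bases of their universal deformations. They therefore
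act trivially on these bases, and extend fibrewise to every small
deformation. Taking quotients twice, we present a small deformation
of $X$ as $X_t\to Y_t\to Q_t$. Both maps are double covers in our
sense, because the anti-invariant sheaves are flat over the base and
invertible on the central fibre. The surface $Q_t$ is again an even
Hirzebruch surface. Since $H^1(\hol_Q)=H^1(\hol_Y)=0$, the two line
bundles are still $aA+bB$ and $cA+bB$.
\end{proof}

\subsection*{Step II. Closedness}

A \emph{family} $\XX$ will be a flat projective family of surfaces
$X_t$ over a small disk, and $\XX^*$ will be its part over $t\neq0$.
All data on $\XX^*$ are understood to be meromorphic along $t=0$. We
use three classical facts.
\begin{enumerate}
\item[(i)] After a base change, a family has a simultaneous minimal
resolution (Brieskorn, Tyurina; see \cite[\S4.3]{k-m}).
\item[(ii)] In a smooth family, a $(-2)$-curve of the central fibre
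which does not deform to the nearby fibres can be flopped. This
changes no fibre, and acts on $H^2$ by the reflection in the class of
the curve (\cite{b-r}; see also \cite[Chapter 6]{k-m}).
\item[(iii)] If $X_0$ is not ruled, a fibrewise automorphism of
$\XX^*$ which preserves a relatively ample line bundle of $\XX$
extends to $\XX$ (Matsusaka--Mumford \cite{m-m}). Rational double
points make no difference here. The automorphism cannot contract the
central fibre of a simultaneous resolution, so it is an isomorphism
in codimension one preserving an ample bundle.
\end{enumerate}

\begin{lem}\label{limit}
Let $\XX$ be a family with $X_0$ not ruled. Let $A,B$ be line bundles
on $\XX$, some combination of which is relatively ample. Let
$\pi:\XX^*\to\YY^*$ be a double cover over the punctured disk, such
that $A$ and $B$ descend to $\YY^*$ and the line bundle of $\pi$ is
$L=iA+jB$, with $i$ and $j$ even.

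Then $\pi$ extends to a double cover of families $\XX\to\YY$, such
that $A$ and $B$ descend to $\YY$ and the line bundle is again
$iA+jB$.
\end{lem}

\begin{proof}
By (iii) the covering involution $\iota$ extends to $\XX$. Put
$\YY=\XX/\iota$. The actions of $\iota$ on $A$ and $B$ also extend:
since their squares are the identity, they have neither a zero nor a
pole along $X_0$. Let $z$ be the tautological anti-invariant section
of $L$ on $\XX^*$. Multiplying it by a power of $t$, we make it
regular on $\XX$ and not identically zero on $X_0$.

At a fixed point, $\iota$ acts by $\pm1$ on the fibres of $A$ and
$B$. As $i$ and $j$ are even, it acts trivially on the fibre of $L$,
and so $z$ vanishes at that point. But the divisor $z=0$ has no
component in $X_0$. Hence every fixed point is a limit of
ramification points of $\pi$ in $\XX^*$. By continuity $\iota$ acts
trivially on the fibres of $A$ and $B$ at all fixed points, and
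therefore $A$ and $B$ descend to $\YY$.

If $u$ is a local anti-invariant function, $u/z$ is regular on
$\XX^*$ and at the general point of $X_0$. It is then regular
everywhere, since $\XX$ is normal. This says that
$\pi_*\hol_\XX=\hol_\YY\oplus z\,\hol_\YY(-L)$.

Finally, $Y_0=X_0/\iota$ has quotient singularities. It is
Gorenstein, because $X_0$ is Gorenstein and $X_0\to Y_0$ is flat. So
its singularities are rational double points.
\end{proof}

\begin{prop}\label{closed}
$\NN_{a,b,c}$ is closed.
\end{prop}

\begin{proof}
By Lemma \ref{bound}, the towers are parametrized by finitely many
varieties. So a point in the closure of $\NN_{a,b,c}$ is the central
fibre $X_0$ of a family $\XX$ of canonical models, where $\XX^*$ is
the top of a family of towers over a fixed $Q$.

We first extend $A$ and $B$. Pass to a simultaneous resolution. There
they extend as line bundles, and $K=(a+c-2)A+(2b-2)B$. For $t\neq0$
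the bundle $A$ has degree zero on all $(-2)$-curves, so a
$(-2)$-curve on which it is negative can be flopped. Since the Weyl
group generated by the $(-2)$-curves is finite, finitely many flops
make $A$ nonnegative on all of them. Now contract the $(-2)$-curves
on which $A$, and hence $B$, has degree zero. We obtain a family
$\XX'$, equal to $\XX$ over $t\neq0$, whose central fibre $X'_0$ is a
partial resolution of $X_0$. On it $A$ and $B$ are line bundles, and
$mK+A$ is relatively ample for large $m$.

Apply Lemma \ref{limit} to $\XX'$, and then to its quotient $\YY$.
This is allowed, because $p_g(Y_0)>0$ by semicontinuity. We get
double covers $X'_0\to Y_0\to Q_0$ with line bundles $aA+bB$ and
$cA+bB$, and $K_{Q_0}=-2A-2B$. By (i) the minimal resolution of $Q_0$
is a deformation of $Q$, so it is an even Hirzebruch surface. It has
Picard number two, and $A,B$ are numerically independent on $Q_0$, so
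it equals $Q_0$. Thus $X'_0$ is the top of a tower. Its canonical
bundle is ample by Lemma \ref{bound}, whence $X'_0=X_0$.
\end{proof}

\subsection*{Step III. Recovering $a$ and $c$}

\begin{lem}\label{unique}
If an $(a',b,c')$-surface $X$ with $a'+c'=a+c$ belongs to
$\NN_{a,b,c}$, then $\{a',c'\}=\{a,c\}$.
\end{lem}

\begin{proof}
Restrict an $(a,b,c)$-tower with top $X$ to a general fibre of the
ruling $B$. We get double covers of smooth curves
$\Phi\to\Phi'\to\PP^1$. The direct image of $\hol_\Phi$ on $\PP^1$ is
\[
\hol\oplus\hol(-a)\oplus\hol(-c)\oplus\hol(-a-c);
\]
we say that the composite map has type $\{a,c\}$. The genera of
$\Phi$ and $\Phi'$ are $2(a+c)-3$ and $c-1$.

Any map $\Phi\to\PP^1$ of degree $d$, $1\leq d\leq4$, factors through
$\Phi'$. Otherwise the Castelnuovo--Severi inequality
\cite[\S3.11]{sti} would give $2(a+c)-3\leq2(c-1)+(d-1)$, which is
false. As $\Phi'$ has genus at least two, its hyperelliptic map is
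unique. So $d=4$, and the map is the given one up to an automorphism
of $\PP^1$.

Let $d,d'$ be the degrees on $\Phi$ of the two projections $x,y$ of
the $(a',b,c')$-surface. Computing $K_X\Phi$ in two ways gives
\[
(a+c-2)\,d+(2b-2)\,d'=4(a+c-2).
\]
Hence $d\leq4$, and so $d=0$ or $d=4$. If $d=0$, then $\Phi$ is a
general fibre of $x$, and $y$ restricts to a map of degree $4$ and
type $\{b,b\}$. This is impossible, as $a\neq c$. If $d=4$, then
$d'=0$, so $\Phi$ is a general fibre of $y$, and $x$ restricts to a
map of type $\{a',c'\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondef}]
Put $a'=a+k$. Since $a<a'<2a-2$, the sets $\{a,2a-2\}$ and
$\{a',2a'-2\}$ are disjoint. By Propositions \ref{open} and
\ref{closed}, at least one of $\NN_{a,b,c}$ and $\NN_{a+k,b,c-k}$ is
therefore open and closed. It contains one of the two surfaces, and
by Lemma \ref{unique} it does not contain the other.
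\end{proof}

\section{Fibre sums and the symmetry $\psi$.}

This section and the next two prove the following result.

\begin{teo}\label{diff}
Let $a,c\geq1$ and $b\geq2$. Then an $(a+1,b,c)$-surface and an
$(a,b,c+1)$-surface are orientedly diffeomorphic.
\end{teo}

Fix real numbers $0<y_1<\dots<y_{2b}$ and put $F(y)=\prod(y-y_i)$.
Let $C$ be the compact curve
\[
z^2=F(y),\qquad w^2=F(-y).
\]
Its deck group $G\cong(\Z/2)^2$ and the involution
$\psi(y,z,w)=(-y,w,z)$ generate a group $D=G\cup G\psi$ of order
eight.

For $a,c\geq0$, let $S_{a,c}$ denote an $(a,b,c)$-surface with
\begin{equation}\label{fibre}
f(0,y)=F(y),\qquad g(0,y)=F(-y).
\end{equation}
By Bertini's theorem, a general pair $(f,g)$ in this affine space
does give a smooth surface. The fibre of $x:S_{a,c}\to\PP^1$ over $0$
is $C$. Let $M_{a,c}$ be the part of $S_{a,c}$ over $|x|\geq\delta$,
for small $\delta>0$. A trivialization over the disk $|x|\leq\delta$
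identifies its boundary with $S^1\times C$.

\begin{lem}\label{sum}
Glueing $M_{a,c}$ to $M_{a',c'}$ by $(\theta,p)\mapsto(-\theta,p)$
gives the oriented manifold underlying an $(a+a',b,c+c')$-surface.
\end{lem}

\begin{proof}
Let $(f,g)$ and $(f',g')$ define the two surfaces, and consider
\begin{align*}
z^2&=f(x,y)+f'(\epsilon/x,y)-F(y),\\
w^2&=g(x,y)+g'(\epsilon/x,y)-F(-y).
\end{align*}
In the variables $x^{a'}z$ and $x^{c'}w$ these equations have the
required bidegrees. As $\epsilon\to0$, they converge over
$|x|\geq\delta$ to the equations of $M_{a,c}$. In the coordinate
$x'=\epsilon/x$, they converge over $|x'|\geq\delta$ to those of
$M_{a',c'}$. Over the annulus in between, all the fibres are close to
$C$, because $\delta$ is small. A trivialization of the family of all
curves $z^2=F_1(y)$, $w^2=F_2(y)$ close to $C$ identifies this part
with the product of the annulus and $C$, compatibly with both
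boundary identifications.
\end{proof}

Let $\Map(C)$ be the mapping class group of $C$. Given $S_{a,c}$, let
$E\subset\Map(C)$ be the subgroup of those $\gamma$ for which
$\id\times\gamma$ extends from $S^1\times C$ to a diffeomorphism of
$M_{a,c}$. It contains $G$, which acts on the whole surface.

\begin{cor}\label{reduce}
If $\psi\in E$ for some choice of $S_{a,c}$, then $S_{a+1,c}$ and
$S_{a,c+1}$ are orientedly diffeomorphic.
\end{cor}

\begin{proof}
The map $(x,y,z,w)\mapsto(x,-y,w,z)$ carries a surface $S_{1,0}$ to a
surface $S_{0,1}$ and restricts to $\psi$ on $C$. By Lemma \ref{sum},
both manifolds are thus obtained by glueing $M_{1,0}$ to $M_{a,c}$,
and the two glueings differ by $\id\times\psi$.
\end{proof}

Call a circle in $C$ a \emph{vanishing cycle} if, transported along
some path of regular values of $x$, it shrinks to a nondegenerate
critical point. The singular fibre may contain other critical points.
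The next lemma is the geometric form of a lemma of Auroux \cite{aur}
used in \cite{c-w}.

\begin{lem}\label{slide}
The Dehn twist about a vanishing cycle belongs to $E$.
\end{lem}

\begin{proof}
Using a bump function, add a small constant to $x$ near the critical
point, so that it becomes the only critical point in its fibre. By
the Picard--Lefschetz formula, the twist is the monodromy of the new
map along a loop of regular values. Take an isotopy of the sphere,
stationary near the critical values, which drags the disk
$|x|\leq\delta$ once around this loop and returns it to itself
pointwise. Lift it to an isotopy of $S_{a,c}$. The final
diffeomorphism preserves $M_{a,c}$, and acts on the fibres over the
disk by the monodromy.
\end{proof}

\section{The vanishing cycles.}

Consider the real intervals between consecutive branch points
\[
-y_{2b}<\dots<-y_1<y_1<\dots<y_{2b}
\]
of $C\to\PP^1$. The inverse image of $[-y_1,y_1]$ is a single circle
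$\sigma$. The inverse image of each of the other intervals consists
of two disjoint circles.

Recall that a \emph{chain} is a sequence of circles in which
consecutive members cross once and the others are disjoint. The
circles other than $\sigma$ form four disjoint chains of length
$2b-1$, two over each half axis. We call them the \emph{arms}. The
first circle of each arm crosses $\sigma$ once, and the others do not
meet it.

Let $\Gamma\subset\Map(C)$ be generated by the Dehn twists about
$\sigma$ and the circles of the arms. Since $D$ permutes these
circles, it normalizes $\Gamma$.

\begin{prop}\label{cycles}
If $a,c\geq1$, then $\Gamma\subset E$ for a suitable choice of
$S_{a,c}$.
\end{prop}

\begin{proof}
Consider first the pair $f=F(y)-x$, $g=F(-y)-x$, which satisfies
\eqref{fibre}.

On $[y_i,y_{i+1}]$ the polynomial $F$ has exactly one critical point,
and it is nondegenerate. As $x$ moves along the real axis from $0$ to
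the critical value, the roots $y_i,y_{i+1}$ of $f$ move towards each
other and meet. No other root of $f$ lies between them. Neither does
a root of $g$, since between them $|x|\leq|F(y)|<|F(-y)|$. The
negative intervals are symmetric.

On $[-y_1,y_1]$ we have $F'<0$. As $x$ moves from $0$ to $F(0)$, the
root $y_1$ of $f$ and the root $-y_1$ of $g$ move towards each other,
with no root between them. They meet at $y=0$, where the curves $f=0$
and $g=0$ cross transversally.

These properties persist under a small real perturbation of $(f,g)$
in the space \eqref{fibre}. Real points are Zariski dense, so we may
choose the perturbation to give a smooth surface. Each circle over a
shrinking interval then shrinks to a node of a fibre, that is, to a
nondegenerate critical point. If the real path crosses another
critical value, we go around it by a small half circle. This does not
affect the shrinking interval, which stays away from the other roots.
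So all our circles are vanishing cycles, and Lemma \ref{slide}
applies.
\end{proof}

\section{The symmetry $\psi$ and braids on a torus.}

Let $s$ be an orientation preserving involution of $C$. Let $N$ be an
invariant subsurface, each of whose boundary circles is invariant.
Define $s_N\in\Map(C)$ to be $s$ on $N$, half of a right Dehn twist
on an outer collar of each boundary circle, and the identity
elsewhere. If $N'$ is the complementary subsurface, the half twists
cancel in the product
\begin{equation}\label{split}
s=s_N\,s_{N'}^{-1}.
\end{equation}

The following lemma is well known. Its two cases are the Coxeter
diffeomorphisms used in \cite{c-w}.

\begin{lem}\label{chain}
With $s$ and $N$ as above, suppose that $N$ is a regular
neighbourhood of a chain $c_1,\dots,c_n$, $n\geq2$. Assume that $n$
is even and $s(c_i)=c_i$ for all $i$, or that $n$ is odd and
$s(c_i)=c_{n+1-i}$ for all $i$. Then $s_N$ is a product of Dehn
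twists about the $c_i$.
\end{lem}

\begin{proof}
View $N$ as the double cover of a disk branched at $n+1$ points
placed symmetrically on a diameter, with the $c_i$ lying over the
segments between them. Thus $N$ has genus $\lfloor n/2\rfloor$. It
has one boundary circle if $n$ is even and two if $n$ is odd. The
standard generators of the braid group lift to the twists about the
$c_i$ \cite[\S9.4]{f-mar}.

The pair $(N,s)$ is determined by the action of $s$ on the ribbon
graph $\bigcup c_i$, and this action is determined by the image of
one half-edge. So the only nontrivial symmetry preserving each $c_i$
is the deck involution. The only ones reversing the chain are the two
lifts of the rotation of the disk through $\pi$.

For $n$ even, $s$ is therefore the deck involution, and $s_N$ is the
lift of the braid which turns the branch points through $2\pi$. For
$n$ odd, $s$ is that lift of the rotation which preserves both
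boundary circles, and $s_N$ is the lift of the braid which turns the
branch points through $\pi$.
\end{proof}

\begin{prop}\label{psi}
The class of $\psi$ belongs to the group $\Gamma G$.
\end{prop}

\begin{proof}
\emph{The torus.} Let $U$ be a round disk, centred on the real axis,
which contains $y_2,\dots,y_{2b}$ and no other branch point. The
inverse image of $U\cup(-U)$ has four components, which we call the
\emph{tails}. Each is a double cover of a disk branched at $2b-1$
points. So it has genus $b-1$ and one boundary circle, and it is a
regular neighbourhood of the last $2b-2$ circles of an arm.

Collapse $U$, $-U$ and the four tails to points. Then $C$ becomes a
$G$-cover $T$ of a sphere, branched at the four points
$U,y_1,-y_1,-U$ of its equator. The local monodromy changes the sign
of $z$ at the first two and of $w$ at the last two. Regard this
sphere as the quotient of $\R^2$ by the half turns about the points
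of $\Z^2$. Let the four branch points be the images of
$(0,0),(0,1),(1,1),(1,0)$, and let $y\mapsto-y$ be induced by the
translation by $(1,0)$. Then
\[
T=\R^2/(4\Z\times2\Z),\qquad
D=\{\zeta\mapsto\pm\zeta+(j,0)\ :\ j\in\Z/4\},
\]
and $G$ consists of the elements with $j$ even. The tails become the
points $P_j=(j,0)$, $j\in\Z/4$. The circle $\sigma$ is the horizontal
circle at height $1$, and the first circle of the $j$-th arm is the
vertical circle through $P_j$.

Let $I$ be a single index $j$, or one of the strings $12$, $23$,
$123$. The points $P_j$ with $j\in I$ span a horizontal segment. Let
$s_I\in D$ be the half turn about its midpoint. Let $N_I\subset C$ be
the inverse image of a thin $s_I$-invariant disk around the segment,
and put
\[
\beta_I=(s_I)_{N_I}.
\]
Write $\gamma\equiv\gamma'$ if $\gamma\Gamma=\gamma'\Gamma$. On the
group $\Gamma D$, in which $\Gamma$ is normal, this relation is
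compatible with products. Lemma \ref{chain}, applied to the tails,
gives $\beta_j\in\Gamma$ for each $j$.

\smallskip
\emph{Claim 1: $\beta_I\equiv s_I$ for $I=12$, $23$, $123$.}
Let $N'$ be the complement of $N_I$. By \eqref{split}, we must show
that $(s_I)_{N'}\in\Gamma$.

For $I=123$, the surface $N'$ has genus $b$ and one boundary circle.
It contains the chain of length $2b$ formed by $\sigma$ and the
remaining arm. Comparing genera, we see that $N'$ is a regular
neighbourhood of this chain. The involution $s_I$ preserves each
circle of the chain, so Lemma \ref{chain} applies.

For $I=12$ or $23$, the surface $N'$ has genus $2b-1$ and one
boundary circle. It contains the chain of length $4b-1$ formed by the
two remaining arms with $\sigma$ in the middle, and $s_I$ reverses
this chain. A regular neighbourhood of the chain has the same genus
and two boundary circles. So $N'$ is obtained from it by capping one
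of these circles with a disk. Both circles and the disk are therefore
invariant, and adding the disk does not change the mapping class.
Again Lemma \ref{chain} applies.

\smallskip
\emph{Claim 2: $\beta_{123}\equiv\beta_{12}\beta_{23}\beta_{12}$.}
On $T$, the maps $\beta_{12}$ and $\beta_{23}$ induce the standard
generators $\sigma_1,\sigma_2$ of the braid group of a disk around
$P_1,P_2,P_3$. The map $\beta_{123}$ induces the half twist
$\Delta=\sigma_1\sigma_2\sigma_1$. Hence
$\gamma=\beta_{123}^{-1}\beta_{12}\beta_{23}\beta_{12}$ induces the
trivial mapping class of $T$ with its four marked points.

On each tail, every $\beta_I$ agrees with an element of $D$. So
$\gamma$ agrees on the $j$-th tail with an element of $D$ fixing
$P_j$, that is, with the identity or with $s_j$. After multiplication
by some of the $\beta_j$, it is the identity on all the tails and is
still trivial on the marked torus. It is then a product of powers of
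the Dehn twists about the boundaries of the tails
\cite[\S3.6]{f-mar}. These twists are the $\beta_j^2$. Hence
$\gamma\in\Gamma$.

\smallskip
The two claims give
\[
s_{123}\equiv s_{12}\,s_{23}\,s_{12}.
\]
Now $s_{123}(\zeta)=-\zeta$, so the left side lies in $G$. On the
other hand $s_{12}(\zeta)=(3,0)-\zeta$ and
$s_{23}(\zeta)=(1,0)-\zeta$ lie in $G\psi$. The right side has an odd
number of factors, so it lies in $G\psi$ too. Therefore
$\psi\in\Gamma G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
Choose $S_{a,c}$ as in Proposition \ref{cycles}. Then $E$ contains
$\Gamma$ and $G$, so it contains $\psi$ by Proposition \ref{psi}.
Corollary \ref{reduce} concludes the proof.
\end{proof}

\section{Final comments.}

The diffeomorphisms of Theorem \ref{main} preserve the canonical
class, by the argument given in \cite{c-l-w}. They preserve the
orientation, so Seiberg--Witten theory shows that they send $K$ to
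$\pm K$ \cite{mor}. They also preserve the class of the fibre $C$,
and $KC>0$ fixes the sign.

Proposition \ref{psi} is in the spirit of the work of Calderon and
Salter \cite{c-s}, who identify the groups generated by many trees of
Dehn twists with stabilizers of framings or of higher spin
structures. Those theorems lie much deeper than the single relation
needed here.

Akhmedov and Katzarkov \cite{a-k} have recently shown that the two
deformation types of Horikawa surfaces with $K^2=16m$ are
diffeomorphic. This gives further simply connected examples for
$h=2$. Their diffeomorphisms, unlike those above, do not preserve the
class of the fibre.

\end{document}
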